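\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}
\title[Spectral enclosures and angular operators]
{Spectral enclosures and angular operators for self-adjoint block operator matrices: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given of the two principal results of a paper of Strauss on self-adjoint operator matrices. His spectral enclosure is read off from the two rows of the matrix. His theorems on bounded angular operators follow from Markov's inequality for a spectral measure. This argument removes their smallness and gap conditions and gives a sharp bound for the norm. The co-dimension formula, the Riesz and Bari properties, and the application to magnetohydrodynamics are then recovered.
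\end{abstract}
\maketitle

\section{Introduction}

Let $\cH_1$ and $\cH_2$ be non-zero Hilbert spaces. We fix self-adjoint operators $A$ in $\cH_1$ and $C$ in $\cH_2$, the first bounded below and the second bounded above, and a closed densely defined operator $B$ from $\cH_2$ to $\cH_1$. Put $c=\max\sigma(C)$, and let $\ft$ be the closed form of $A$, with domain $\cD=\Dom(|A|^{1/2})$. It is assumed that $\cD\subset\Dom(B^*)$. By the closed graph theorem there are $a,b\ge0$ with
\begin{equation}\label{ab}
\|B^*x\|^2\le a\ft[x]+b\|x\|^2\qquad(x\in\cD),
\end{equation}
and we fix any such pair. The matrix
\[
\cM_0=\begin{pmatrix}A&B\\B^*&C\end{pmatrix},\qquad
\Dom(\cM_0)=\Dom(A)\times\big(\Dom(B)\cap\Dom(C)\big),
\]
is \emph{top-dominant} if $\Dom(B)$ is contained in $\Dom(C)$ and is a core for $C$. It is \emph{diagonally-dominant} if $\Dom(|C|^{1/2})\subset\Dom(B)$. These are the classes studied by Strauss \cite{St}. In both, $\cM_0$ is essentially self-adjoint; see \cite[Section 2]{KLT} or \cite[Chapter 2]{Tr}. We assume that $\cM_0$ belongs to one of them and write $\cM$ for its closure. Dominance is used only through the self-adjointness of $\cM$.

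The paper \cite{St} has two parts, each with its own main result, and we prove both in full. The first, \cite[Theorem 2.1]{St}, bounds $\dist[\lambda,\sigma(A)]$ in terms of $\dist[\lambda,\sigma(C)]$ for $\lambda\in\sigma(\cM)$. Strauss constructs the first Schur complement from a form, represents the perturbing form by a bounded operator, and factorises and inverts the Schur complement. He requires $\lambda$ to lie in a set $U$ on which the spectra of $\cM$ and of the Schur complement agree. In Section 2 we keep his initial inequality and apply it directly to approximate eigenvectors in $\Dom(\cM_0)$. None of the remaining steps is needed, and neither is $U$. Eliminating one component is a standard idea; see \cite[Section 1]{GLMPT} for bounded $B$, and \cite{LS} for approximate eigenvectors of unbounded $J$-self-adjoint matrices.

Section 3 treats the second result. Write $\cL_\Delta(T)$ for the spectral subspace of a self-adjoint operator $T$ and a Borel set $\Delta$. The question is whether
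\begin{equation}\label{graph}
\cL_{(\alpha,\infty)}(\cM)=\{(x,K_\alpha x):x\in\Dom(K_\alpha)\}
\end{equation}
for a closed bounded \emph{angular operator} $K_\alpha$, whose domain may be a proper subspace of $\cH_1$. Such representations were found by Adamyan and Langer \cite{AL} for separated diagonal entries, by Mennicken and Shkalikov \cite{MS} under a definiteness condition, and by Langer, Markus, Matsaev and Tretter \cite{LMMT} for bounded entries without separation. For bounded $C$, \cite[Theorem 3.1]{St} gives \eqref{graph} when
\begin{equation}\label{old}
c<\alpha\in\rho(\cM)\cap\rho(A)\quad\text{and}\quad
\frac{a}{\alpha-c}+\frac{|a\alpha+b|}{\dist[\alpha,\sigma(A)](\alpha-c)}<\frac12 .
\end{equation}
Its proof estimates the block formula for $(\cM-\alpha)^{-1}$. A comparison with a modified matrix by contour integration then gives \eqref{graph} for all large $\alpha$, provided that $A$ is unbounded and $\rho(\cM)$ meets $(c+2a,\infty)$; see \cite[Theorem 3.4]{St}. We know of no other proofs of these theorems in this generality.

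Theorem \ref{angular} below contains both statements, as it gives \eqref{graph} for \emph{every} $\alpha>c$. The obstacle in the unbounded case is that the form of $\cM$ at $(x,y)$ need not be close to $\langle Cy,y\rangle$ when $\|x\|$ is small. We avoid it by evaluating the form at $(0,y)$ instead, and using the symmetry of the spectral projection. The inequality involved is Markov's. Its use to bound an angle by a Rayleigh quotient is classical, and goes back at least to Eckart \cite{Ec}.

The proofs of the two main results, Theorems \ref{enclosure} and \ref{angular}, are independent of each other and use only \eqref{ab} and the spectral theorem. The rest of the paper recovers consequences drawn in \cite{St}: the co-dimension formula in Section 3, the basis properties in Section 4, and the example in Section 5.

\section{Spectral enclosures}

The following is \cite[Theorem 2.1]{St} without the restriction $\lambda\in U$. In this section $C$ may be unbounded.

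\begin{thm}\label{enclosure}
If $\lambda\in\sigma(\cM)$ and $\dist[\lambda,\sigma(C)]>a$, then
\[
\dist[\lambda,\sigma(A)]\le\frac{|a\lambda+b|}{\dist[\lambda,\sigma(C)]-a}.
\]
\end{thm}

\begin{proof}
We may suppose that $d:=\dist[\lambda,\sigma(A)]>0$. With $k=a+|a\lambda+b|/d$, the claim is that $\dist[\lambda,\sigma(C)]\le k$. For $x\in\Dom(A)$ put $p(x)=\langle|A-\lambda|x,x\rangle^{1/2}$. Then $d\|x\|^2\le p(x)^2$, and \eqref{ab} gives
\begin{equation}\label{shift}
\|B^*x\|^2\le a\langle(A-\lambda)x,x\rangle+(a\lambda+b)\|x\|^2\le k\,p(x)^2 .
\end{equation}
The unitary operator $J=\operatorname{sgn}(A-\lambda)$ preserves $\Dom(A)$ and $p$.

As $\Dom(\cM_0)$ is a core for $\cM$, it contains unit vectors $(x_n,y_n)$ with
\[
f_n:=(A-\lambda)x_n+By_n\to0,\qquad g_n:=B^*x_n+(C-\lambda)y_n\to0 .
\]
Taking the inner product of the first row with $Jx_n$, we find
\[
p(x_n)^2=\langle f_n,Jx_n\rangle-\langle y_n,B^*Jx_n\rangle
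\le\big(d^{-1/2}\|f_n\|+k^{1/2}\|y_n\|\big)\,p(x_n).
\]
Thus $p(x_n)\le k^{1/2}\|y_n\|+o(1)$. In particular $y_n\not\to0$, since otherwise $x_n\to0$ too. The second row now gives
\[
\dist[\lambda,\sigma(C)]\,\|y_n\|\le\|B^*x_n\|+\|g_n\|\le k\|y_n\|+o(1),
\]
and the claim follows.
\end{proof}

\section{Graph invariant subspaces}

From here on $C$ is bounded, as it is in \cite[Sections 3--5]{St}.

\begin{thm}\label{angular}
The operator $\cM$ is bounded below, and $m:=\min\sigma(\cM)\le c$. For every $\alpha>c$ there is a bounded operator $K_\alpha$ with closed domain which satisfies \eqref{graph}, and
\begin{equation}\label{norm}
\|K_\alpha\|^2\le\frac{c-m}{\alpha-c}.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{ab}, for $x\in\cD$ and $y\in\cH_2$ we have
\begin{equation}\label{young}
2|\langle B^*x,y\rangle|\le\frac{a\ft[x]+b\|x\|^2}{a+1}+(a+1)\|y\|^2 .
\end{equation}
Since $a/(a+1)<1$ and $C$ is bounded, $\cM_0$ is bounded below. Hence so is $\cM$.

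Let $E$ be the orthogonal projection onto $\cL:=\cL_{(\alpha,\infty)}(\cM)$. For $y\in\Dom(B)$ the vector $v=(0,y)$ lies in $\Dom(\cM_0)$, and $\langle\cM v,v\rangle=\langle Cy,y\rangle\le c\|y\|^2$. Therefore $m\le c$, and by the spectral theorem
\[
(\alpha-m)\|Ev\|^2\le\langle(\cM-m)v,v\rangle\le(c-m)\|y\|^2 .
\]
As $\Dom(B)$ is dense, $\|E(0,y)\|^2\le\theta\|y\|^2$ for all $y\in\cH_2$, where $\theta=(c-m)/(\alpha-m)<1$. If now $u=(x,y)\in\cL$, then
\[
\|y\|^2=\langle u,(0,y)\rangle=\langle u,E(0,y)\rangle\le\theta^{1/2}\|u\|\,\|y\|.
\]
So $\|y\|^2\le\theta(\|x\|^2+\|y\|^2)$, that is,
\begin{equation}\label{cone}
(\alpha-c)\|y\|^2\le(c-m)\|x\|^2 .
\end{equation}
Thus $\cL$ is the graph of an operator satisfying \eqref{norm}. Its domain is closed because $\cL$ is closed.
\end{proof}

\begin{rem}
The bound \eqref{norm} is sharp. Let $\cH_1=\cH_2=\mathbb C$ and $B\ne0$. The eigenvalues $m<\lambda$ of $\cM$ satisfy $(\lambda-c)(c-m)=|B|^2$, so for $c<\alpha<\lambda$ we have
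\[
|K_\alpha|^2=\frac{|B|^2}{(\lambda-c)^2}=\frac{c-m}{\lambda-c},
\]
and $\alpha$ may be taken arbitrarily close to $\lambda$. The orthogonal sum of these matrices with $A=-1$, $C=0$ and $B=1/n$, $n\in\mathbb N$, shows that boundedness can fail for $\alpha=c$.
\end{rem}

We turn to the co-dimension of $\Dom(K_\alpha)$, which is expressed through the first Schur complement. For $\gamma>c$ the form
\[
s_\gamma[x]=\ft[x]-\gamma\|x\|^2+\langle(\gamma-C)^{-1}B^*x,B^*x\rangle\qquad(x\in\cD)
\]
is closed and bounded below, because its last term is non-negative and $\ft$-bounded. The Schur complement $S(\gamma)$ is the associated self-adjoint operator. Put
\[
\kappa(\gamma)=\dim\cL_{(-\infty,0)}(S(\gamma)),\qquad \nu(\gamma)=\codim\Dom(K_\gamma),
\]
with values in $\mathbb N_0\cup\{\infty\}$. By the min-max principle, $\kappa(\gamma)$ is the supremum of the dimensions of the subspaces of $\cD$ on which $s_\gamma$ is negative definite.

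By \eqref{young}, the form
\[
\fa[(x,y)]=\ft[x]+2\Re\langle B^*x,y\rangle+\langle Cy,y\rangle
\]
on $\cD\times\cH_2$ is a perturbation of $\ft\oplus0$ with relative bound less than one. It is therefore closed and bounded below \cite[Theorem VI.1.33]{Ka}. Its self-adjoint operator extends $\cM_0$, and so equals $\cM$. In particular, if $u=(x,y)\in\Dom(\cM)$, then $x\in\cD$ and the second component of $\cM u$ is $B^*x+Cy$. Completing the square gives, for $u=(x,y)\in\cD\times\cH_2$,
\begin{equation}\label{square}
\fa[u]-\gamma\|u\|^2=s_\gamma[x]-\big\|(\gamma-C)^{-1/2}\big(B^*x+(C-\gamma)y\big)\big\|^2 .
\end{equation}
The next proof adapts the dimension count in \cite[Corollary 3.3]{St}; see also \cite{LMMT}.

\begin{prop}\label{count}
If $c<\alpha<\gamma$, then
\begin{equation}\label{chain}
\nu(\alpha)\le\kappa(\gamma)\le\nu(\gamma)=\nu(\alpha)+\dim\cL_{(\alpha,\gamma]}(\cM).
\end{equation}
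\end{prop}

\begin{proof}
Let $f\perp\Dom(K_\alpha)$. Then $(f,0)$ lies in $\cL_{(-\infty,\alpha]}(\cM)$, where $\cM-\gamma\le\alpha-\gamma<0$. This subspace thus contains a unique $u=(x,y)$ with $(\cM-\gamma)u=(f,0)$. The last term in \eqref{square} vanishes for this $u$, so $s_\gamma[x]=\langle(\cM-\gamma)u,u\rangle<0$ unless $f=0$. Hence the linear map $f\mapsto x$ is injective and $s_\gamma$ is negative definite on its range. This proves the first inequality.

If $x\in\cD\cap\Dom(K_\gamma)$, then \eqref{square} with $u=(x,K_\gamma x)\in\cL_{(\gamma,\infty)}(\cM)$ shows that $s_\gamma[x]\ge0$. A subspace on which $s_\gamma$ is negative definite therefore meets $\Dom(K_\gamma)$ only in $0$. This proves the second inequality.

The equality holds because $(x,y)\mapsto x$ is injective on the orthogonal sum $\cL_{(\alpha,\gamma]}(\cM)\oplus\cL_{(\gamma,\infty)}(\cM)$, by Theorem \ref{angular}.
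\end{proof}

The following corollary contains \cite[Corollaries 3.3 and 3.5]{St}.

\begin{cor}\label{codim}
Suppose that $\kappa(\gamma)<\infty$ for some $\gamma>c$; this holds for every $\gamma>c$ if $A$ has compact resolvent. Then $(c,\tilde c]\subset\rho(\cM)$ for some $\tilde c>c$, and \eqref{graph} holds at $\alpha=c$ with a closed bounded operator $K_c$. For every such $\tilde c$,
\[
\kappa:=\codim\Dom(K_c)=\kappa(\tilde c)<\infty .
\]
\end{cor}

\begin{proof}
Since $s_\gamma[x]\ge\ft[x]-\gamma\|x\|^2$, we have
\begin{equation}\label{below}
\kappa(\gamma)\le\dim\cL_{(-\infty,\gamma)}(A),
\end{equation}
which is finite if $A$ has compact resolvent. Now let $\kappa(\gamma)<\infty$. By \eqref{chain}, $\nu$ is finite and non-decreasing on $(c,\gamma)$. It is thus constant on an interval $(c,c')$, and the equality in \eqref{chain} shows that $(c,c')\subset\rho(\cM)$. Whenever $(c,\tilde c]\subset\rho(\cM)$, the subspace $\cL_{(\alpha,\infty)}(\cM)$ is the same for all $\alpha\in[c,\tilde c]$. So $K_c=K_{\tilde c}$, and $\nu$ takes the finite value $\kappa$ throughout $(c,\tilde c]$. Finally, \eqref{chain} gives $\kappa\le\kappa(\tilde c)\le\kappa$.
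\end{proof}

\section{Basis properties}

In this section $\dim\cH_1=\infty$ and $A$ has compact resolvent. Let $\mu_1\le\mu_2\le\cdots$ be its eigenvalues, with orthonormal eigenvectors $e_1,e_2,\dots$. By \eqref{chain} and Corollary \ref{codim}, $\cL_{(c,\gamma]}(\cM)$ has finite dimension for each $\gamma>c$, while $\cL_{(c,\infty)}(\cM)$ does not. The latter space therefore has an orthonormal basis of eigenvectors $u_n=(x_n,y_n)$, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$ tending to infinity. We fix any such basis, and note that
\begin{equation}\label{nu}
\nu(\gamma)=\kappa+\#\{n:\lambda_n\le\gamma\}\qquad(\gamma>c).
\end{equation}
The two corollaries below are \cite[Corollaries 4.1 and 4.4]{St}. The first has the usual proof, as in \cite{AL,St}. In the second, a single test vector replaces the contour integrals of \cite[Proposition 4.2]{St}.

\begin{cor}\label{riesz}
The vectors $x_n$ form a Riesz basis of $\Dom(K_c)$.
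\end{cor}

\begin{proof}
They are the images of an orthonormal basis under the isomorphism $(x,K_cx)\mapsto x$ of $\cL_{(c,\infty)}(\cM)$ onto $\Dom(K_c)$.
\end{proof}

To compare $x_n$ with $e_{\kappa+n}$ their phases must be matched, a convention left implicit in \cite{St}. We multiply $u_n$ by a scalar of modulus one so that $\xi_n:=\langle x_n,e_{\kappa+n}\rangle\ge0$.

\begin{cor}\label{bari}
Suppose that, for some $N$, the sequence $(\mu_n)_{n\ge N}$ is strictly increasing and $\sum_{n\ge N}(\mu_{n+1}-\mu_n)^{-2}<\infty$. Then $(x_n)$ is a Bari sequence with respect to $(e_{\kappa+n})$, that is,
\[
\sum_{n=1}^\infty\|x_n-e_{\kappa+n}\|^2<\infty .
\]
\end{cor}

\begin{proof}
Let $n$ be large. We first show that
\begin{equation}\label{close}
\mu_{\kappa+n}\le\lambda_n\le\mu_{\kappa+n}+a+1,
\end{equation}
a weak form of the estimates in \cite{KLT}. For every $\gamma>\lambda_n$ we have $\kappa+n\le\nu(\lambda_n)\le\kappa(\gamma)$, so $\mu_{\kappa+n}<\gamma$ by \eqref{below}. This is the lower bound. Next let $\gamma=\mu_{\kappa+n}+a+1$. For unit vectors $x$ in the span of $e_1,\dots,e_{\kappa+n}$, \eqref{ab} gives
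\[
s_\gamma[x]\le-(a+1)+\frac{a\mu_{\kappa+n}+b}{\gamma-c},
\]
and the right-hand side tends to $-1$ as $n\to\infty$. Hence $\kappa+n\le\kappa(\gamma)\le\nu(\gamma)$, and $\lambda_n\le\gamma$ by \eqref{nu}.

Put $d_n=\min_{j\ne\kappa+n}|\lambda_n-\mu_j|$. By \eqref{close} and the hypothesis, $d_n\to\infty$ and $d_n^{-2}$ is summable over large $n$. Also $d_n\le\lambda_n-\mu_1=O(\lambda_n)$. Letting $\alpha\uparrow\lambda_n$ in \eqref{cone} gives $\|y_n\|^2=O(1/\lambda_n)$.

Write $x_n=\xi_ne_{\kappa+n}+z_n$. As $z_n\perp e_{\kappa+n}$, there is $w_n\in\Dom(A)$ with $(A-\lambda_n)w_n=z_n$ and $\|w_n\|\le\|z_n\|/d_n$. By \eqref{ab},
\[
\|B^*w_n\|^2\le a\langle z_n,w_n\rangle+(a\lambda_n+b)\|w_n\|^2=O(\lambda_nd_n^{-2})\|z_n\|^2 .
\]
The eigenvector $u_n$ is orthogonal to $(\cM-\lambda_n)(w_n,0)=(z_n,B^*w_n)$. Consequently
\[
\|z_n\|^2=-\langle y_n,B^*w_n\rangle=O(d_n^{-1})\|z_n\|,
\]
and $\|z_n\|=O(d_n^{-1})$. Finally,
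\[
0\le1-\xi_n\le1-\xi_n^2=\|z_n\|^2+\|y_n\|^2=O(d_n^{-1}).
\]
Thus $\|x_n-e_{\kappa+n}\|=O(d_n^{-1})$, which is square summable.
\end{proof}

\section{An example from magnetohydrodynamics}

The operator matrix for a gravitating plasma layer, considered in \cite[Section 5]{St} and earlier in \cite{KLT}, is top-dominant. Its entry $C$ is multiplication by a bounded matrix function. Its entry $A$ is the Dirichlet realisation in $L^2_\rho(0,1)$ of
\[
Af=-\rho^{-1}\big(\rho(\upsilon_a^2+\upsilon_s^2)f'\big)'+k^2\upsilon_a^2f .
\]
Here $\rho$ is the density, $\upsilon_a$ and $\upsilon_s$ are the Alfv\'en and sound speeds, $k$ is the length of the wave vector, and $k^2\upsilon_a^2$ is bounded.

Suppose, as in \cite{St}, that $\rho$ and $\upsilon_a^2+\upsilon_s^2$ are positive and of class $C^2$ on $[0,1]$. The Liouville transformation turns $A$ into a bounded perturbation of the Dirichlet Laplacian on an interval of some finite length $\ell$. So $\mu_n=(\pi n/\ell)^2+O(1)$, and the gaps $\mu_{n+1}-\mu_n$ grow linearly. Corollaries \ref{codim}, \ref{riesz} and \ref{bari} therefore apply, and together they give \cite[Theorem 5.1]{St}.

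\end{document}
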